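# Subquadratic Algorithms for Minmax Angle and Maxmin Height Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized method for triangulating a planar point set so that each of many given wedges contains an edge out of its apex. The wedges are enforced one at a time, in random order. The intermediate triangulations depend on that order, so backward analysis does not apply. We instead bound the work by counting pivotal nodes in a percolation process.

As a consequence, for $n$ points in general position, a triangulation minimizing the largest angle can be computed in $O(n^{3/2}\log^3 n)$ expected time, and one maximizing the smallest height in $O(n^{3/2}\log^4 n)$ expected time. Both algorithms are exact and allow prescribed edges. The previous bound for both problems, from the early 1990s, was $O(n^2\log n)$.

## 1. Introduction

**Edge insertion.** The Delaunay triangulation maximizes the smallest angle [Sib78], and local flips suffice to find it. For other measures of quality, flips get stuck. Edelsbrunner, Tan and Waupotitsch [ETW92] overcame this with a larger move: add an edge, delete the edges it crosses, and retriangulate the two holes. Such a move can take linear time, and Brunck [Bru23] showed that a move crossing linearly many edges is sometimes the only way to improve a triangulation.

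**Random insertion order.** When a single update may be expensive, a standard remedy is to handle the constraints in random order, and to repair the solution only when it is violated. This works for linear programming [Sei91] and for Delaunay triangulations [GKS92]. In those problems the solution is determined by the set of constraints seen so far, and the analysis depends on this fact. A triangulation maintained by edge insertion has no such property.

In this paper we show that random order helps nevertheless. We associate with every possible edge a directed graph on the constraints. The edge is deleted only at the moment when the source of its graph becomes connected to the sink. An argument from percolation theory then shows that, at a typical step, only about $\sqrt n$ constraints are capable of deleting it.

### 1.1. Motivation & problems studied

Let $P$ be a set of $n$ points in the plane, no three collinear. Let $F$ be a possibly empty set of noncrossing *prescribed* edges on $P$. A *triangulation* always has vertex set $P$, covers $\operatorname{conv}P$, and contains $F$.

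#### 1.1.1. The largest angle

A *minmax angle triangulation* minimizes the largest angle of its triangles. This is a basic criterion in mesh generation, since angles close to $\pi$ spoil the error bounds of the finite element method [BA76].

#### 1.1.2. The smallest height

The *height* of a triangle is its shortest altitude. A *maxmin height triangulation* maximizes the smallest height of its triangles, and so keeps every vertex far from the edges facing it.

### 1.2. Previous work

#### 1.2.1. On minimizing the largest angle

The algorithm of [ETW92] takes $O(n^2\log n)$ time, also with prescribed edges. Its analysis rests on the fact that a deleted edge never returns, so each of the $\binom n2$ pairs of points may be charged once. We know of no later improvement; [Bru23] still describes edge insertion as the best available method.

#### 1.2.2. On maximizing the smallest height

Bern, Edelsbrunner, Eppstein, Mitchell and Tan [BEE+93] identified general conditions under which edge insertion works. They obtained $O(n^2\log n)$ time for the height, and $O(n^3)$ time for two further criteria, slope and eccentricity.

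| Criterion | Previous (deterministic) | New (expected) |
|---|---|---|
| Minmax angle | $O(n^2\log n)$ [ETW92] | $O(n^{3/2}\log^3 n)$, Theorem 6.1 |
| Maxmin height | $O(n^2\log n)$ [BEE+93] | $O(n^{3/2}\log^4 n)$, Theorem 7.1 |

### 1.3. Our results

All our algorithms always return a correct answer. The time bounds hold for every input, with the expectation taken over the random choices of the algorithm.

(A) Given $O(1)$ wedges at each point, we find a triangulation with an edge in every wedge, or decide that none exists, in $O(n^{3/2}\sqrt{\log n})$ expected time. This is a special case of Theorem 4.3.

(B) We use this to minimize the largest cost of a corner, for costs that are monotone under enlarging a wedge and support a few geometric queries (Theorem 5.3). Here there are $\Theta(n^3)$ wedges, and they are never listed.

(C) The two bounds in the table follow. To our knowledge, they are the first subquadratic bounds for these problems.

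Two ingredients are adapted from earlier work. The procedure for a single wedge (Section 4.1) is a version of the search and ear cutting of [ETW92, BEE+93]. The bound on pivotal nodes (Section 3) is a directed version of an argument of Aizenman, Kesten and Newman [AKN87], as simplified in [GGR88]; see also [Cer15]. The main new step is the link between the two, in Section 4.2.

**Paper organization.** Section 2 fixes definitions and tools, and Section 3 proves the percolation estimate. Section 4 treats explicit wedges, and Section 5 treats costs. Sections 6 and 7 contain the applications, and Section 8 lists open questions.

## 2. Preliminaries

**Notation.** We work on the real RAM. Angles are compared but never evaluated. An edge is *fixed* if it belongs to $F$ or to the boundary of $\operatorname{conv}P$. A triangle on $P$ is *empty* if no point of $P$ lies in its interior.

### 2.1. Wedges and demands

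**Definition 2.1 (Wedges).** For $x\in P$ and $y,z\in P\setminus\{x\}$, the *wedge* $\langle x;y,z\rangle$ is the open sector with apex $x$ swept counterclockwise from the ray $xy$ to the ray $xz$. If $y=z$, it is a full turn. We consider only wedges that lie in $\operatorname{conv}P$ near their apex.

A wedge is *convex* if its angle is less than $\pi$, and *reflex* otherwise. A triangulation *splits* a wedge if one of its edges starts at the apex and runs inside the wedge.

Containment of wedges always refers to a common apex. The *corners* of a triangulation $T$ are the wedges given by the angles of its triangles. A wedge is not split by $T$ exactly when it lies in a corner of $T$. In particular, every triangulation splits every reflex wedge.

**Definition 2.2 (Demands).** A *demand set* $D$ is a set of wedges that includes all reflex wedges and is closed under enlarging a wedge. A triangulation *satisfies* $D$ if it splits every member of $D$, or equivalently, if none of its corners is in $D$.

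For a set $X$ of wedges, $D+X$ is the smallest demand set containing $D\cup X$. We call $D$ *testable* if one can decide in $O(1)$ time whether a given corner of an empty triangle is in $D$.

### 2.2. Caps

A *polygon* is a disk obtained by gluing interior-disjoint triangles along edges, in a tree-like pattern. Its boundary may touch itself in the plane. We treat different occurrences of a boundary point as different points of the disk.

**Definition 2.3 (Caps).** A *cap* over an ordered pair $(u,v)$ is a polygon with vertices $u=x_0,x_1,\dots,x_k=v$ from $P$, in counterclockwise order, that has no point of $P$ in its interior. The side $uv$ is its *base*. Its *inner corners* are $\langle x_i;x_{i+1},x_{i-1}\rangle$, for $0<i<k$.

**Lemma 2.4.** *Suppose a triangulation $T$ splits all inner corners of a cap. Then every edge of $T$ that splits an inner corner runs through the interior of the cap until it crosses the relative interior of the base. In particular, the base is not an edge of $T$.*

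*Proof.* Follow such an edge from its corner until it first meets the boundary of the cap, and call this piece its *chord*. The edge cannot end earlier, as the interior has no point of $P$. Chords do not cross each other.

Suppose some chord ends on the path $x_0x_1\cdots x_k$. It cannot end on a side incident to its starting vertex. So the subpath between its ends has a vertex strictly inside it. Choose a chord for which the number of such vertices is smallest, and let $x_j$ be one of them.

A chord out of the corner at $x_j$ cannot cross the chosen chord, so it ends on the same subpath. It then has fewer vertices strictly between its ends, a contradiction. ∎

### 2.3. Partition trees

**Lemma 2.5 ([Cha12]).** *In $O(n\log n)$ time one can build a family of canonical subsets of $P$, of total size $O(n\log n)$, with the following property. The points in any convex wedge form a disjoint union of $O(\sqrt n)$ canonical subsets, which can be found in $O(\sqrt n)$ time. The bounds hold with high probability.*

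In particular, we can draw a uniformly random point of $P$ from a convex wedge, or learn that there is none, in $O(\sqrt n)$ time. If the bounds fail, our algorithms remain correct and take expected polynomial time. This event therefore does not affect our expected bounds.

### 2.4. Batched LP-type problems

An *LP-type problem* is a monotone function $f$ on the subsets of a finite set of constraints, with the following locality property. If $A\subseteq B$ and $f(A)=f(B)$, then a constraint raises the value of $A$ (*violates* $A$) exactly when it raises the value of $B$. A *basis* of a set is a minimal subset with the same value. We need the next result only in Section 7.

**Lemma 2.6 (Chan, Har-Peled and Jones [CHJ22, Section 3]).** *Consider an LP-type problem with bases of constant size, whose constraints are covered by $m$ sets. Suppose that, for a basis and one of the sets, one can test for a violation and compute a basis of their union in time $t$. Then the problem can be solved in $O(mt)$ expected time.*

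## 3. Pivotal nodes in directed percolation

Let $H$ be a finite directed graph with source $\sigma$ and sink $\tau$, and let $X$ be a set of $M$ other nodes. Given $S\subseteq X$, the nodes of $X\setminus S$ are *closed*, and all other nodes are *open*. A closed node is *pivotal* if there is no open path from $\sigma$ to $\tau$, but opening this node creates one.

**Lemma 3.1.** *Let $1\le i<M$ and $L\ge1$, and let $S$ be a uniformly random $i$-subset of $X$. Put $p=i/M$ and $V=Mp(1-p)$. With probability at least $1-6(M+1)e^{-L}$, the number of pivotal nodes is at most*
$$\frac{6\bigl(\sqrt{VL}+L\bigr)}{p}.$$

*Proof.* First let each $w\in X$ be open independently with probability $p$, and let $\xi_w$ be the indicator of this event. For $Z\subseteq X$, put $h(Z)=\sum_{w\in Z}(\xi_w-p)$.

Suppose $Z$ is the set of nodes inspected by a procedure that reveals the $\xi_w$ one at a time, adaptively. For $|\lambda|\le1$ we have
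$$\mathbf E\,e^{\lambda(\xi_w-p)}\le 1+\lambda^2p(1-p).$$
There are at most $M$ inspections, so $\mathbf E\,e^{\lambda h(Z)}\le e^{\lambda^2V}$. Markov's inequality, with $\lambda=\pm\min(1,\sqrt{L/V})$, gives
$$\Pr\Bigl[\,|h(Z)|>2\sqrt{VL}+2L\,\Bigr]\le2e^{-L}.\tag{3.1}$$

Let $A$ be the set of nodes of $X$ reachable from $\sigma$ by a path whose intermediate nodes are open. Let $B$ be the set of nodes of $X$ from which $\tau$ is reachable in this way. A forward search from $\sigma$ inspects exactly $A$, and a backward search from $\tau$ inspects exactly $B$. Running one after the other inspects $A\cup B$. Hence (3.1) applies to all three sets.

If there is an open path from $\sigma$ to $\tau$, no node is pivotal. Otherwise every node of $A\cap B$ is closed, and $A\cap B$ is the set of pivotal nodes. In that case
$$p\,|A\cap B|=-h(A\cap B)=h(A\cup B)-h(A)-h(B).$$
So the claimed bound fails with probability at most $6e^{-L}$.

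Finally, condition on exactly $i$ nodes of $X$ being open. Since $i$ is the mode of the binomial distribution, this event has probability at least $1/(M+1)$. ∎

## 4. Splitting a given set of wedges

### 4.1. A single wedge

Let $T$ satisfy a testable demand set $D$. Let $W$ be a wedge with apex $q$ that $T$ does not split, and put $D'=D+\{W\}$. The procedure `insert` walks away from $q$ through $T$, retriangulating behind itself.

#### 4.1.1. The state of the walk

After $t$ steps, the walk has visited triangles $\Delta_1,\dots,\Delta_t$ of $T$ and chosen edges $e_1,\dots,e_t$, called *gates*. The corner of $\Delta_1$ at $q$ contains $W$, and $e_1$ is the side of $\Delta_1$ opposite $q$. The triangle $\Delta_{j+1}$ lies across $e_j$, and $e_{j+1}$ is one of its two other sides.

Gluing the triangles along $e_1,\dots,e_{t-1}$ gives the *corridor*. We maintain three invariants.

**(I1)** Some ray from $q$ passes through $\Delta_1,\dots,\Delta_t$ in order, crossing every gate at an interior point. We call such rays *sight rays*. It follows that the triangles are distinct, and that $q$ occurs only once in the corridor.

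**(I2)** The corridor is divided into a cap $x_0,\dots,x_k$ with base $e_t$, and *finished* triangles. One inner corner of the cap is at $q$ and contains $W$. The other inner corners are in $D$. No corner of a finished triangle is in $D'$.

**(I3)** The following holds for each sight ray $\rho$. Call the part of a gate between one of its endpoints and $\rho$ a *spoke*. The cap contains the piece of $\rho$ from $q$ to $e_t$, and all spokes at vertices of the cap. These segments cut the cap into triangles between consecutive spokes at one vertex, and one *cell* for each side $x_ix_{i+1}$. This cell is bounded by the side, by a spoke at each of its endpoints other than $q$, and by a piece of $\rho$. The angles of the cell at $x_i$ and at $x_{i+1}$ each lie in a corner of $T$.

Initially the cap is $\Delta_1$, its two cells are its parts on either side of $\rho$, and the invariants hold.

#### 4.1.2. One step

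If $e_t$ is fixed, the procedure reports failure. Otherwise, let $\Delta_{t+1}=x_0x_ks$ be the triangle across $e_t$. The *left move* is available if some sight ray crosses the interior of $sx_k$. It does the following.

1. Add $\Delta_{t+1}$ to the cap, with new gate $e_{t+1}=sx_k$. The vertices of the cap are now $s,x_0,\dots,x_k$.
2. Let $y$ denote the vertex after $s$, and $z$ the vertex after $y$. While $y\ne q$ and the corner at $y$ is not in $D'$, cut off $syz$ as a finished triangle.
3. The move *succeeds* if the corner at the final $y$ is in $D'$.

The *right move* is symmetric, with new gate $x_0s$. By (I1), at least one move is available.

We simulate the available moves in lockstep, and carry out the first one that succeeds. If none succeeds, we add $\Delta_{t+1}$ to the cap, join $s$ to all of $x_1,\dots,x_{k-1}$, and stop. The resulting triangles and the finished triangles replace the corridor in $T$.

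#### 4.1.3. Analysis

**Lemma 4.1.** *Given the corner of $T$ that contains $W$, `insert` returns a triangulation satisfying $D'$ if one exists, and reports failure otherwise. Its running time is linear in the number of gates. The gates are distinct edges of $T$. Each is the base of a cap in which one inner corner contains $W$ and all others are in $D$.*

*Proof.* Consider an available left move, and let $\rho$ be a sight ray that crosses $sx_k$. The ray cuts $\Delta_{t+1}$ into the cell of $sx_0$ and a triangle between two spokes at $x_k$. The angles of this cell at $s$ and $x_0$ are corners of $\Delta_{t+1}$. So step 1 preserves (I1) and (I3).

*Cutting is legal.* Suppose that $y\ne q$ and the corner at $y$ is convex. Take the union of the cells of $sy$ and $yz$ and the triangles between the spokes at $y$. The vertices of this polygon are $s,y,z$ and at most two further points on $\rho$.

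Its angles at $s$ and $z$ are convex by (I3), and its angle at $y$ is convex by assumption. The remaining angles are convex because the polygon lies on one side of $\rho$. So the polygon is convex, and $syz$ is an empty triangle inside it.

Membership of the corner at $y$ in $D'$ can thus be tested in constant time, a reflex corner being always a member. Removing $syz$ leaves a cell for $sz$ whose angles at $s$ and $z$ are smaller than before. This preserves (I3).

*Finished triangles are acceptable.* The corner of $syz$ at $y$ is not in $D'$, by the test. Its corners at $s$ and $z$ lie in corners of $T$, so they are not in $D$. They are not in $D'$ either, unless $z=q$ and the corner there contains $W$.

The corner of the cap at $q$ lies in a corner of $T$, so it is in $D'$ exactly when it contains $W$. Hence, if the move reaches $q$ and succeeds, then $W$ lies in the corner that remains, and not in the one cut off. A successful move therefore preserves (I2).

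*The last step.* If the left move does not succeed, it has reached $q$, and so $qs$ is a diagonal of the extended corridor. This diagonal crosses all of $e_1,\dots,e_t$. Sight rays then pass on both sides of $s$, so the right move is available too. The same holds with the sides exchanged.

Thus, if no available move succeeds, both moves are available and both reach $q$. The triangles they cut off triangulate the two sides of $qs$, and together they form the fan from $s$. The corner at $q$ of the last triangle of either move is the corner left over by the other move, which is not in $D'$. So the output satisfies $D'$. It contains $F$, because only gates that are not fixed were deleted.

*Failure.* If $e_t$ is fixed, then every triangulation contains it. By (I2) and Lemma 2.4, no triangulation satisfies $D'$.

*Time.* Because of the lockstep simulation, each step takes time proportional to one plus the number of triangles it finishes. In total, no more triangles are finished than the corridor has. ∎

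### 4.2. Many wedges in random order

Let $T_0$ satisfy a testable demand set $D$. Let $X$ be a set of $M$ convex wedges, with $O(1)$ of them at each apex. Then $M=O(n)$, and $D+S$ is testable for every $S\subseteq X$.

#### 4.2.1. The algorithm

Take a uniformly random order $W_1,\dots,W_M$ of $X$, and put $S_i=\{W_1,\dots,W_i\}$. Given $T_i$ satisfying $D+S_i$, scan the edges at the apex of $W_{i+1}$. If one of them splits $W_{i+1}$, set $T_{i+1}=T_i$. Otherwise, obtain $T_{i+1}$ by calling `insert` with $T_i$, $D+S_i$ and $W_{i+1}$. Stop if the call fails.

#### 4.2.2. The graph of an edge

The following graphs are used only in the analysis. For an ordered pair $e=(u,v)$ of points, the nodes of $H_e$ are $\sigma$, $\tau$, and the members of the disjoint union of $D$ and $X$.

A *marked cap* is a cap $x_0,\dots,x_k$ over $e$, together with nodes $\omega_1,\dots,\omega_{k-1}$ such that the wedge $\omega_i$ is contained in the inner corner at $x_i$. Each marked cap contributes to $H_e$ the arcs
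$$\sigma\to\omega_1\to\dots\to\omega_{k-1}\to\tau.$$
The graph $H_e$ does not depend on the insertion order.

A path in $H_e$ may combine arcs from different caps. The next lemma shows that it still obstructs $e$.

**Lemma 4.2.** *Assume that some triangulation satisfies $D+X$. If a triangulation $T$ splits all the wedges on a path from $\sigma$ to $\tau$ in $H_e$, then $uv$ is not an edge of $T$.*

*Proof.* Fix a triangulation $T^*$ satisfying $D+X$. For each wedge node $\omega$, fix an edge $f(\omega)$ of $T^*$ that splits it.

Consider any marked cap. By Lemma 2.4, the edge $f(\omega_i)$ runs inside the cap from $x_i$ to an interior point $c_i$ of $uv$. These segments do not cross. So they cut the cap into the triangle $ux_1c_1$, the quadrilaterals $x_ix_{i+1}c_{i+1}c_i$, and the triangle $x_{k-1}vc_{k-1}$. None of these has a point of $P$ in its interior.

Suppose $uv\in T$. For each wedge $\omega$ on the path, choose an edge $g(\omega)$ of $T$ that splits it. It differs from $f(\omega)$, which crosses $uv$. Call $\omega$ *forward* if $g(\omega)$ comes before $f(\omega)$ in the counterclockwise sweep of $\omega$, and *backward* otherwise.

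This definition does not refer to any cap. In every marked cap with $\omega_i=\omega$, forward means that $g(\omega)$ leaves $x_i$ strictly between the side $x_ix_{i+1}$ and the segment $x_ic_i$. Backward means that it leaves strictly between $x_ic_i$ and the side $x_ix_{i-1}$.

*The first wedge on the path is forward.* Otherwise, in the cap that contributes the first arc, its edge in $T$ enters the triangle $ux_1c_1$ at $x_1$. It must leave through $uc_1$, and so it crosses $uv$. Symmetrically, *the last wedge is backward*.

Hence the path has an arc $\omega\to\omega'$ with $\omega$ forward and $\omega'$ backward. Take a marked cap that contributes this arc, with $\omega=\omega_i$ and $\omega'=\omega_{i+1}$.

The edge $g(\omega)$ enters the quadrilateral $x_ix_{i+1}c_{i+1}c_i$ at $x_i$. It cannot end inside, and it cannot meet $c_ic_{i+1}\subset uv$. So it reaches the relative interior of $x_{i+1}c_{i+1}$. Likewise, $g(\omega')$ runs from $x_{i+1}$ to the relative interior of $x_ic_i$.

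The ends of these two chords alternate around the quadrilateral, so the chords cross. This is impossible for edges of $T$. ∎

#### 4.2.3. Analysis

**Theorem 4.3.** *Let $T_0$ satisfy a testable demand set $D$, and let $X$ be a set of $M\ge1$ convex wedges, $O(1)$ at each apex. One can find a triangulation satisfying $D+X$, or decide that none exists, in expected time*
$$O\bigl(n\cdot\min(M,\sqrt{n\log n}\,)\bigr).$$

*Proof.* Correctness and the bound $O(nM)$ follow from Lemma 4.1. We prove the other bound.

*The satisfiable case.* Assume that $D+X$ can be satisfied. Fix $1\le i<M$, and close the nodes of $X\setminus S_i$ in every graph $H_e$.

Let $e$ be a gate during the insertion of $W_{i+1}$, ordered as the base of its cap. The triangulation $T_i$ contains $e$ and splits all open wedges. By Lemma 4.2, $H_e$ has no open path from $\sigma$ to $\tau$. On the other hand, the cap from Lemma 4.1 can be marked with $W_{i+1}$ at one corner and with open nodes at all other corners. Therefore $W_{i+1}$ is pivotal in $H_e$.

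Apply Lemma 3.1, with $L=6\ln n$, to all $n(n-1)$ graphs. With probability $1-O(n^{-3})$, each has at most $K_i$ pivotal nodes, where
$$\frac{K_i}{M-i}=6\sqrt{\frac{LM}{i(M-i)}}+\frac{6LM}{i(M-i)}.$$

Condition on any $W_1,\dots,W_i$ for which this holds. This determines $T_i$, which has at most $6n$ ordered edges. The wedge $W_{i+1}$ is uniform among the $M-i$ remaining wedges. So the expected number of gates is at most $6nK_i/(M-i)$.

The scan at the apex takes $O(n/(M-i))$ expected time, since each apex carries $O(1)$ wedges. The first insertion and the exceptional events contribute $O(n)$ in total. We now sum over $i$, using
$$\sum_{i=1}^{M-1}\frac1{\sqrt{i(M-i)}}=O(1)\qquad\text{and}\qquad\sum_{i=1}^{M-1}\frac M{i(M-i)}=O(\log n).$$
The expected time is $O(n\sqrt{M\log n}+n\log^2n)=O(n\sqrt{n\log n})$.

*The unsatisfiable case.* Condition on the wedge $W$ at which the algorithm fails, and on the set $X'$ of wedges before it. By Lemma 4.1, $D+X'$ is satisfiable and $D+(X'\cup\{W\})$ is not. Hence every order that starts with the elements of $X'$, followed by $W$, leads to this outcome.

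The conditional order of $X'$ is therefore uniform, and the previous analysis applies with $X'$ in place of $X$. The failing call adds $O(n)$ time. ∎

## 5. An optimization technique for monotone wedge costs

### 5.1. Settings

A *cost* $\mu$ assigns a real number to each convex wedge, with $\mu(W)\le\mu(W')$ whenever $W\subseteq W'$. Let $\mu(T)$ be the largest cost of a corner of $T$, and let $\alpha^*=\min_T\mu(T)$. We assume the following properties, after $O(n^{3/2})$ preprocessing time.

**(P1)** The cost of a corner of an empty triangle can be computed in $O(1)$ time.

**(P2)** The cost of any convex wedge can be computed in $Q(n)$ expected time.

**(P3)** We know a number $\alpha_0\le\alpha^*$ such that, in every triangulation, each vertex has $O(1)$ corners of cost at least $\alpha_0$.

**(P4)** Each $x\in P$ has an implicit multiset of $O(n^2)$ *candidates*, which includes the costs of all corners at $x$ of empty triangles. Given $x$ and $\alpha_0\le\ell<r$, one can count the candidates of $x$ in $(\ell,r]$, and draw one of them uniformly, in $R(n)$ time.

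### 5.2. The decision procedure

Fix $\alpha\ge\alpha_0$, and call a convex wedge *bad* if its cost is at least $\alpha$. By monotonicity, $\mu(T)<\alpha$ if and only if $T$ splits all bad wedges. There may be $\Theta(n^3)$ bad wedges, so we enforce only one for each bad corner, and repeat.

#### 5.2.1. The algorithm

For a bad corner $C=\langle x;a,b\rangle$, order the points of $P\setminus\{x\}$ in its closure counterclockwise, from $a$ to $b$. Let $Y(C)$ consist of those points $y\ne b$ for which $\langle x;y,b\rangle$ is bad. This is a nonempty prefix of the order.

While the current triangulation $T$ has a bad corner, perform the following *phase*.

1. Let $D$ consist of the reflex wedges and the bad wedges that $T$ splits.
2. For each bad corner $C=\langle x;a,b\rangle$, choose $y\in Y(C)$ uniformly at random. Let $z$ be the first point after $y$ for which $\langle x;y,z\rangle$ is bad, and put this wedge in $X$.
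3. Apply Theorem 4.3 to $T$, $D$ and $X$. If it fails, report that $\alpha^*\ge\alpha$. Otherwise, replace $T$ by its output.

#### 5.2.2. Analysis

**Lemma 5.1.** *Let $\alpha\ge\alpha_0$, and suppose we are given a triangulation whose bad corners lie at no more than $k$ vertices, where $k\ge1$. One can find a triangulation of cost less than $\alpha$, or decide that $\alpha^*\ge\alpha$, in expected time*
$$O\Bigl(k\bigl(\sqrt n+Q(n)\bigr)\log^2n+n\min\bigl(k,\sqrt{n\log n}\bigr)\log n\Bigr).$$

*Proof.* The set $D$ is a demand set. A convex wedge is in $D$ exactly when it is bad and lies in no bad corner of $T$. We store the bad corners at the start of the phase, and then $D$ is testable by (P1) and (P3). Also by (P3), $X$ has $O(1)$ wedges at each apex. Every member of $D+X$ is bad or reflex, so a report of failure is correct.

We next bound the number of phases. A bad corner $C'$ of the new triangulation is not in $D$. It therefore lies in a bad corner $C$ of $T$, and $Y(C')\subseteq Y(C)$. In particular, bad corners never appear at new vertices.

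The corner $C'$ does not contain the wedge $\langle x;y,z\rangle$ chosen for $C$. So one of two cases holds.

- $C'$ starts after $y$. Then all of $Y(C')$ comes after $y$.
- $C'$ ends before $z$. By the choice of $z$ and monotonicity, no wedge that starts at or after $y$ and ends before $z$ is bad. So all of $Y(C')$ comes before $y$.

For distinct corners $C'\subseteq C$, the sets $Y(C')$ are disjoint. Let $\Phi=\sum_C|Y(C)|^2$, so that $\Phi\le n^3$. A term $m^2$ of this sum is replaced by terms whose expected total is at most
$$\frac1m\sum_{j=1}^m\bigl((j-1)^2+(m-j)^2\bigr)\le\frac23m^2.$$
Since $\Phi\ge1$ while a bad corner remains, the expected number of phases is $O(\log n)$.

It remains to implement step 2. We find the last point of $Y(C)$ by randomized binary search: draw a point from the wedge of undecided points using Lemma 2.5, test it using (P2), and shrink the wedge. Then we draw $y$, and find $z$ by a second such search. This takes $O((\sqrt n+Q(n))\log n)$ expected time per corner.

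Each phase has $O(k)$ bad corners. Adding the bound of Theorem 4.3 for each phase gives the claim. ∎

### 5.3. Searching for the optimal value

#### 5.3.1. The algorithm

We maintain a triangulation $T$ and numbers $\ell\le\alpha^*\le r=\mu(T)$. Initially $\ell=\alpha_0$, and $T$ is any triangulation, computed in $O(n\log n)$ time. A vertex is *alive* if it has a candidate in $(\ell,r]$. The interval only shrinks, so a vertex that is no longer alive stays that way.

The procedure `clear`$(U)$, for $U\subseteq P$, is a randomized binary search, as in [Mat91]. It saves the current triangulation as $T_0$. While some vertex of $U$ is alive, it does the following.

1. Draw $\alpha$ uniformly from the candidates of $U$ in $(\ell,r]$.
2. Apply Lemma 5.1 to $\alpha$ and $T_0$.
3. If a triangulation is returned, it becomes $T$, and $r$ becomes its cost. Otherwise, set $\ell=\alpha$.

Each test removes from the interval either all candidates that are at least $\alpha$, or all that are at most $\alpha$. So `clear` makes $O(\log n)$ tests in expectation.

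The main algorithm first calls `clear`$(U_0)$, for a random set $U_0$ of $\lceil\sqrt n\rceil$ vertices. Then, while $\ell<r$, it calls `clear`$(U)$, where $U$ is the set of vertices at which $T$ has a corner of cost greater than $\ell$.

By (P4), each such $U$ is a nonempty set of alive vertices, and none of them is alive afterwards. So the algorithm terminates with $\ell=r=\alpha^*$, and then $T$ is optimal.

#### 5.3.2. Analysis

**Lemma 5.2.** *After `clear`$(U_0)$, the expected number of alive vertices is at most $2\sqrt n$.*

*Proof.* Let $a(x)$ be the largest candidate of $x$ that is at most $\alpha^*$, or $-\infty$ if there is none. Let $b(x)$ be the smallest candidate greater than $\alpha^*$, or $+\infty$ if there is none.

After the call, every $x\in U_0$ has $a(x)\le\ell$ and $b(x)>r$. An alive vertex $y$ thus has $a(y)>\max_{x\in U_0}a(x)$ or $b(y)<\min_{x\in U_0}b(x)$. The functions $a$ and $b$ do not depend on $U_0$. So each condition holds for at most $n/(|U_0|+1)$ vertices in expectation. ∎

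The first call uses Lemma 5.1 with $k=n$. It takes expected time
$$O\bigl(n(\sqrt n+Q(n))\log^3n+\sqrt n\,R(n)\log n\bigr).$$

In a later call, every tested $\alpha$ exceeds the value of $\ell$ that defined $U$. So all bad corners of the saved triangulation $T_0$ lie at $U$, and we may take $k=|U|$. The call takes expected time
$$O\Bigl(|U|\bigl((\sqrt n+Q(n))\log^3n+n\log^2n+R(n)\log n\bigr)\Bigr).$$
The sets $U$ of the later calls are disjoint, and by Lemma 5.2 their expected total size is $O(\sqrt n)$. Summing over the calls yields the following.

**Theorem 5.3.** *For a cost with properties (P1)–(P4), a triangulation of minimum cost can be computed in expected time*
$$O\bigl(n(\sqrt n+Q(n))\log^3n+\sqrt n\,R(n)\log n\bigr).$$

## 6. The largest angle as a wedge cost

Let $\mu(W)$ be the angle of $W$. Properties (P1) and (P2) hold with $Q(n)=O(1)$.

Every triangle has an angle of at least $\pi/3$, and a vertex has at most six such corners. So (P3) holds with $\alpha_0=\pi/3$.

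The candidates of $x$ are the angles of all convex wedges $\langle x;a,b\rangle$. Sort the other points around $x$. For each $a$, the points $b$ that give a candidate in $(\ell,r]$ are consecutive in this order, and binary search finds them. So (P4) holds with $R(n)=O(n\log n)$. Theorem 5.3 now gives the following.

**Theorem 6.1.** *Given $n$ points in the plane, no three collinear, and a set of noncrossing prescribed edges, a triangulation minimizing the largest angle can be computed in $O(n^{3/2}\log^3n)$ expected time.*

## 7. The smallest height as a wedge cost

### 7.1. The cost

For a convex wedge $W$ with apex $x$, let $P_W$ be the set of points of $P\setminus\{x\}$ in its closure. Define
$$\mu(W)=-\operatorname{dist}(x,\operatorname{conv}P_W).$$
This cost is negative and monotone.

Suppose $W$ is the corner at $x$ of an empty triangle $xab$. Then all of $P_W$ lies on or beyond the segment $ab$, so $\mu(W)=-\operatorname{dist}(x,ab)$. This gives (P1).

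The height of a triangle is the smallest distance from one of its vertices to the opposite segment. Hence $-\mu(T)$ is the smallest height in $T$.

### 7.2. The remaining properties

**Evaluating a wedge.** We precompute the convex hulls of the canonical subsets of Lemma 2.5. The set $P_W$ consists of $O(\sqrt n)$ canonical subsets and the two points bounding $W$.

The function $A\mapsto-\operatorname{dist}(x,\operatorname{conv}A)$, on subsets of $P_W$, is an LP-type problem with bases of size at most two. Indeed, the point $\nu$ of $\operatorname{conv}A$ nearest to $x$ is unique, and $y$ violates $A$ exactly when $(y-x)\cdot(\nu-x)<\|\nu-x\|^2$.

For a canonical subset, a violation test is an extreme point query on its hull. A basis computation adds the points of the basis to that hull, by finding tangents, and then locates the point nearest to $x$. Both take $O(\log n)$ time, by standard binary searches on a convex polygon. By Lemma 2.6, (P2) holds with $Q(n)=O(\sqrt n\log n)$.

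**Few expensive corners.** Let $\delta$ be the distance between a closest pair $x,x'$ of $P$, and put $\alpha_0=-\delta$. In any triangulation, $x'$ lies in the closure of some corner at $x$. So $\alpha^*\ge\alpha_0$.

Now let $x$ be any vertex, and let $xab$ be a triangle with $\operatorname{dist}(x,ab)\le\delta$. There are two cases.

- The point of $ab$ nearest to $x$ is an endpoint. Then it is one of at most six points at distance exactly $\delta$ from $x$. This accounts for at most twelve corners.
- The nearest point is interior to $ab$. It divides $ab$ into two parts, one of length at least $\delta/2$. So the angle at $x$ is at least $\arctan(1/2)$.

Both cases allow only $O(1)$ corners at $x$, which proves (P3).

**Candidates.** The candidates of $x$ are the numbers $-\operatorname{dist}(x,ab)$, over all convex wedges $\langle x;a,b\rangle$. Let $\theta_a\in[0,2\pi)$ be the direction from $x$ to $a$. For $0<h\le\delta$, put $\varphi_a(h)=\arccos(h/\|a-x\|)$.

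The unit vectors $w$ with $w\cdot(a-x)\ge h$ form the arc of directions within $\varphi_a(h)$ of $\theta_a$. By separation, $\operatorname{dist}(x,ab)\ge h$ exactly when the arcs of $a$ and $b$ meet. For $\theta_a<\theta_b<\theta_a+\pi$, this says that
$$\theta_b-\varphi_b(h)\le\theta_a+\varphi_a(h).$$

Since all candidates are negative, we may assume $r<0$. Store each $b$ as the point
$$\bigl(\theta_b,\ \theta_b-\varphi_b(-\ell),\ \theta_b-\varphi_b(-r)\bigr),$$
and store it once more with $\theta_b$ increased by $2\pi$. For a fixed $a$, the points $b$ that give a candidate in $(\ell,r]$ form an orthogonal range.

A three-dimensional range tree counts these points for all $a$ in $O(n\log^3n)$ time. To sample, we choose $a$ with probability proportional to its count, and then scan for $b$. So (P4) holds with $R(n)=O(n\log^3n)$. Theorem 5.3 now gives the following.

**Theorem 7.1.** *Given $n$ points in the plane, no three collinear, and a set of noncrossing prescribed edges, a triangulation maximizing the smallest height can be computed in $O(n^{3/2}\log^4n)$ expected time.*

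## 8. Conclusions

We do not know whether the exponent $3/2$ is optimal, or whether it can be reached deterministically. Lemma 3.1 holds for arbitrary directed graphs, while the graphs $H_e$ have geometric structure that might give a better estimate. The range queries and the search of Section 5.3 would then have to be improved as well.

For points in general position, the algorithm of [ETW92] can also minimize the sorted vector of angles lexicographically. Ours optimizes only its largest entry. A subquadratic algorithm for the lexicographic problem remains open.
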